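# Two points suffice: a short proof of the Liu–Pagès characterization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Pagès proved that the $L^p$-quantization error function of a probability measure on $\mathbb R^d$ determines the measure, and characterizes Wasserstein convergence, once the quantization level $N$ exceeds a covering number of the unit sphere. We give a short proof based on one lemma. It needs no Voronoi geometry and no extraction of subsequences, and it works at level $N=2$ for every dimension, every norm and every $p\ge1$. This level is optimal. The same lemma gives their Hilbert space theorem.

## 1. Introduction

Let $(E,|\cdot|)$ be a separable real Banach space and let $1\le p<\infty$. Write $\mathcal P_p(E)$ for the set of Borel probability measures $\mu$ with $M(\mu):=\int|\xi|^p\,\mu(d\xi)<\infty$, and $\mathcal W_p$ for the Wasserstein distance on it. The quantization error function of $\mu$ at level $N$ is
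$$
e_{N,p}(\mu,x)=\Big(\int\min_{1\le j\le N}|\xi-x_j|^p\,\mu(d\xi)\Big)^{1/p},\qquad x\in E^N .
$$

**Theorem.** *Let $E=\mathbb R^d$ with any norm and any $p\in[1,\infty)$, or let $E$ be a separable Hilbert space and $p=2$. Let $N\ge2$ and $\mu,\nu,\mu_1,\mu_2,\ldots\in\mathcal P_p(E)$.*

**(A)** *If $e_{N,p}^p(\mu,\cdot)=e_{N,p}^p(\nu,\cdot)+C$ for a constant $C$, then $\mu=\nu$ and $C=0$.*

**(B)** *The following are equivalent:*

- *(i) $\mathcal W_p(\mu_n,\mu)\to0$;*
- *(ii) $e_{k,p}(\mu_n,\cdot)\to e_{k,p}(\mu,\cdot)$ uniformly on $E^k$, for every $k\ge1$;*
- *(iii) $e_{N,p}(\mu_n,\cdot)\to e_{N,p}(\mu,\cdot)$ pointwise on $E^N$.*

### Previously known results

The main theorem of Liu and Pagès [4, Theorems 2.1 and 2.2] is (A) and (B) on $\mathbb R^d$ under the hypothesis
$$
N\ge c(d,|\cdot|)+1,\qquad\text{or}\qquad N\ge d+2\ \text{ for a Euclidean norm.}\tag{1}
$$
Here $c(d,|\cdot|)$ is the least number of closed unit balls, centred on the unit sphere, that cover this sphere. By separate arguments they reach level $2$ in Hilbert space for $p=2$ [4, §3] and on the line for even integers $p$, and level $1$ for $d=p=1$ [4, §4.1]. I know of no later simplification of their proof or improvement of (1). Uniqueness at level $1$ is the older problem of recovering a measure from its potential, which has been studied by Fourier methods; see Koldobskii [2].

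### What is new

The proof in [4] has three stages:

1. Construct a bounded Voronoi cell, with one argument for general norms and another for Euclidean norms.
2. Build an approximate identity supported on that cell, which gives (A).
3. Deduce (B) by tightness, uniform integrability and identification of subsequential limits.

We replace all three by one lemma: every character $e^{i\omega\cdot\xi}$ is approximately a superposition of two-point losses. Integrating this approximation gives one inequality for characteristic functions, from which (A) and (B) both follow directly.

The idea is to integrate the two centres against the *same* function. This turns the minimum into an integral of squares, and the symmetry $|-a|=|a|$ makes that integral positive. The shape of the unit ball then plays no role, so (1) can be replaced by $N\ge2$. The differentiation arguments that [4] uses for Hilbert space and for even $p$ also become unnecessary.

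Sections 2 and 3 contain the whole proof on $\mathbb R^d$. Section 4 treats Hilbert space, and Section 5 contains complements.

### Standard facts used

We write $\hat\mu(\omega)=\int e^{i\omega\cdot\xi}\mu(d\xi)$, and similarly for functions. We use basic properties of weak convergence and of the Fourier transform of Schwartz functions, together with two textbook facts.

- **Lévy's theorems.** For probability measures on $\mathbb R^d$, $\hat\mu=\hat\nu$ implies $\mu=\nu$, and pointwise convergence $\hat\mu_n\to\hat\mu$ implies weak convergence.
- **Wasserstein convergence** [5, Theorem 7.12]. In $\mathcal P_p(E)$, $\mathcal W_p(\mu_n,\mu)\to0$ if and only if $\mu_n\to\mu$ weakly and $M(\mu_n)\to M(\mu)$.

No result of [4] is assumed.

## 2. The lemma

Fix a norm on $\mathbb R^d$ and $p\ge1$, and put $m(\xi;a,b)=\min(|\xi-a|^p,|\xi-b|^p)$.

**Lemma.** *For every $\omega\in\mathbb R^d\setminus\{0\}$ and $\delta>0$ there is a complex Schwartz function $w$ on $\mathbb R^d\times\mathbb R^d$ such that $\iint w=0$ and*
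$$
\Big|\iint m(\xi;a,b)\,w(a,b)\,da\,db-e^{i\omega\cdot\xi}\Big|\le\delta\,(1+|\xi|^p)\qquad\text{for all }\xi\in\mathbb R^d .
$$

*Proof.* Fix a real even Schwartz function $\phi$ with $\phi(0)=1$ and $\hat\phi$ supported in the unit ball. Fix a Schwartz function $\chi$ with $\hat\chi=1$ on the ball of radius $2$. For $0<\varepsilon<\min(1,|\omega|/2)$ let
$$
\psi(a)=e^{i\omega\cdot a/2}\phi(\varepsilon a),\qquad K(\xi)=\iint m(\xi;a,b)\,\psi(a)\psi(b)\,da\,db .
$$
Then $\int\psi=\varepsilon^{-d}\hat\phi\big(\omega/(2\varepsilon)\big)=0$.

*Step 1: $K(0)>0$.* Since $\min(r,s)=\int_0^\infty\mathbf 1_{r>t}\mathbf 1_{s>t}\,dt$ for $r,s\ge0$, Fubini's theorem gives
$$
K(0)=\int_0^\infty\Big(\int_{|a|^p>t}\psi(a)\,da\Big)^2dt .
$$
The inner integral is real, because $\psi(-a)=\overline{\psi(a)}$. It is nonzero for small $t>0$, because $\int\psi=0$ and $\psi(0)=1$. Hence $K(0)>0$.

*Step 2: factor out the character.* Translating $a$ and $b$ by $\xi$ gives $K(\xi)=e^{i\omega\cdot\xi}L(\varepsilon\xi)$, where
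$$
L(x)=\iint m(0;a,b)\,e^{i\omega\cdot(a+b)/2}\,\phi(x+\varepsilon a)\,\phi(x+\varepsilon b)\,da\,db .
$$
As $m(0;a,b)\le|a|^p$, the integral of the absolute value is at most $C_\varepsilon(1+|x|)^p$. Each function $x\mapsto\phi(x+\varepsilon a)\phi(x+\varepsilon b)$ has Fourier transform supported in the ball of radius $2$, so convolution with $\chi$ leaves it unchanged. By Fubini's theorem, $L*\chi=L$.

*Step 3: recentre.* By Steps 1 and 2, the supremum of $|L(x)|/(1+|x|)^p$ is positive and finite. Choose $x_0$ where this ratio is at least half its supremum, and set $F(y)=L(x_0+y)/L(x_0)$. Since $1+|x_0+y|\le(1+|x_0|)(1+|y|)$, we have
$$
F(0)=1,\qquad |F(y)|\le2(1+|y|)^p,\qquad F=F*\chi .
$$
So $\nabla F=F*\nabla\chi$ is bounded on the unit ball by a constant independent of $\varepsilon$. Using this for $|y|\le1$ and the bound on $F$ for $|y|>1$, we get
$$
|F(y)-1|\le B\,(|y|+|y|^p),\qquad\text{with $B$ independent of }\varepsilon .
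$$

Now put $\xi_0=x_0/\varepsilon$ and $w(a,b)=\psi(\xi_0+a)\psi(\xi_0+b)/K(\xi_0)$. Then $\iint w=0$, and
$$
\iint m(\xi;a,b)\,w(a,b)\,da\,db=\frac{K(\xi_0+\xi)}{K(\xi_0)}=e^{i\omega\cdot\xi}F(\varepsilon\xi).
$$
This differs from $e^{i\omega\cdot\xi}$ by at most $2B\varepsilon(1+|\xi|^p)$. Take $\varepsilon$ small. ∎

The identity for the minimum in Step 1 is the usual way to see that the Brownian covariance is positive semidefinite. The gradient bound in Step 3 is the usual convolution proof of Bernstein's inequality. Recovering a character from translates of a nonzero function is an idea from Beurling's spectral analysis [1]; see also [3].

## 3. Proof of the theorem on $\mathbb R^d$

Put
$$
D_\mu(a,b)=\int m(\xi;a,b)\,\mu(d\xi)=e_{N,p}^p\big(\mu,(a,b,\dots,b)\big).
$$
Then $D_\mu(0,0)=M(\mu)$ and $0\le D_\mu(a,b)\le2^p(M(\mu)+|a|^p)$. Given $\omega\ne0$ and $\delta>0$, integrate the estimate of the Lemma against $\mu$ and against $\nu$. By Fubini's theorem,
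$$
|\hat\mu(\omega)-\hat\nu(\omega)|\le\Big|\iint(D_\mu-D_\nu)\,w\Big|+\delta\,\big(2+M(\mu)+M(\nu)\big),\tag{2}
$$
where $w$ does not depend on $\mu$ or $\nu$.

**(A).** If $D_\mu-D_\nu$ is constant, the integral in (2) vanishes. Letting $\delta\to0$ gives $\hat\mu=\hat\nu$. Hence $\mu=\nu$, and so $C=0$.

**(iii)⇒(i).** We have $D_{\mu_n}\to D_\mu$ pointwise, and in particular $M(\mu_n)\to M(\mu)$. Take $\nu=\mu_n$ in (2). The integral tends to $0$ by dominated convergence. Letting $n\to\infty$ and then $\delta\to0$ gives $\hat\mu_n\to\hat\mu$ pointwise. So $\mu_n\to\mu$ weakly and the $p$-th moments converge, which is (i).

**(i)⇒(ii)⇒(iii).** We argue as in [4]. The function $\xi\mapsto\min_j|\xi-x_j|$ is $1$-Lipschitz. Minkowski's inequality, applied under any coupling of $\mu_n$ and $\mu$, therefore gives $|e_{k,p}(\mu_n,x)-e_{k,p}(\mu,x)|\le\mathcal W_p(\mu_n,\mu)$ for all $k$ and $x$. The last implication is trivial. ∎

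## 4. Proof of the theorem in Hilbert space

Here $p=2$. The implications (i)⇒(ii)⇒(iii) are unchanged.

For a unit vector $u$, let $\mu^u$ be the image of $\mu$ under $\xi\mapsto\langle\xi,u\rangle$. By Pythagoras' theorem,
$$
D_\mu(su,tu)=D_{\mu^u}(s,t)+M(\mu)-M(\mu^u),\qquad s,t\in\mathbb R .
$$
Apply (2) on the line to $\mu^u$ and $\nu^u$. Since $\iint w=0$ and $M(\mu^u)\le M(\mu)$, we obtain, for real $\omega\ne0$,
$$
|\hat\mu(\omega u)-\hat\nu(\omega u)|\le\Big|\iint(D_\mu-D_\nu)(su,tu)\,w(s,t)\,ds\,dt\Big|+\delta\,\big(2+M(\mu)+M(\nu)\big).
$$
As in Section 3, the hypothesis of (A) gives $\hat\mu=\hat\nu$, and (iii) gives $\hat\mu_n\to\hat\mu$ pointwise and $M(\mu_n)\to M(\mu)$.

We finish with the standard truncation, also used in [4, Lemma 3.1]. Let $P_k$ be finite-rank orthogonal projections with $P_k\xi\to\xi$ for all $\xi$. In case (A), the image measures $P_k\mu$ and $P_k\nu$ agree for every $k$. Hence $\mu=\nu$ and $C=0$.

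In case (iii), $P_k\mu_n\to P_k\mu$ weakly for each $k$, so $\liminf_nM(P_k\mu_n)\ge M(P_k\mu)$. Subtracting this from $\lim_n M(\mu_n)=M(\mu)$ gives
$$
\limsup_n\int|\xi-P_k\xi|^2\,d\mu_n\le\int|\xi-P_k\xi|^2\,d\mu=:r_k^2 ,
$$
and $r_k\to0$ by dominated convergence. For a bounded $1$-Lipschitz function $f$, comparison with $f\circ P_k$ now gives $\limsup_n|\int f\,d\mu_n-\int f\,d\mu|\le2r_k$. Thus $\mu_n\to\mu$ weakly, and (i) follows. ∎

## 5. Complements

### Level 2 is optimal

For a Euclidean norm and an even integer $p$, the function $|\xi-a|^p$ is a polynomial of degree $p$ in $\xi$. So $e_{1,p}(\mu,\cdot)$ depends only on the moments of $\mu$ up to order $p$, and these do not determine $\mu$ in general. This obstruction appears in [4] for $p=2$ and for $d=1$.

Consequently the least characterizing level, denoted $N_{d,p,|\cdot|}$ in [4], is always at most $2$, and this bound is attained in every dimension.

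### The constant may be added before taking powers

Question 1 of [4] is phrased with the hypothesis $e_{N,p}(\mu,\cdot)=e_{N,p}(\nu,\cdot)+C$. This version reduces to (A).

Choose $u\ne0$ at which the norm is differentiable. Almost every point of $\mathbb R^d$ will do, as will every nonzero point of a Hilbert space. By dominated convergence, $h_\mu(s)=(\int|u-s\xi|^p\,d\mu)^{1/p}$ is differentiable at $s=0$. For $s\ne0$ it equals $|s|\,e_{N,p}(\mu,(u/s,\dots,u/s))$. Hence $h_\mu(s)-h_\nu(s)=C|s|$, which forces $C=0$. Then (A) gives $\mu=\nu$.

### A shortcut at the original levels

If one wants only the levels (1), one can keep the bump function of [4] in place of the Lemma. Passing directly to characteristic functions still removes the compactness stage, and the complete argument is as follows.

Let $A$ be the set of centres of a minimal sphere covering. In the Euclidean case one may instead take $A=\{u_1,\dots,u_d,-\sum_ju_j\}$, with $(u_j)$ an orthonormal basis. Put
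$$
g(\xi)=\Big(\min_{a\in A}|\xi-a|^p-|\xi|^p\Big)_+ .
$$
This function is continuous and $g(0)>0$. Its support is bounded:

- In the first case, if $|\xi|\ge1$ and $a\in A$ is within distance $1$ of $\xi/|\xi|$, then $|\xi-a|\le(|\xi|-1)+1$, so $g(\xi)=0$.
- In the second case, $g(\xi)>0$ forces $\xi_j<1/2$ for all $j$ and $\sum_j\xi_j>-d/2$.

Given $\omega$, rescale $A$ so that $\cos(\omega\cdot\xi)>0$ on the support of $g$. Then $\hat g(-\omega)\ne0$. The function $q_\mu(x)=\int g(\xi-x)\,\mu(d\xi)$ is the difference of the values of $e^p_{N,p}(\mu,\cdot)$ at the grids $x+A$ and $x+(A\cup\{0\})$, with points repeated as needed. Moreover,
$$
q_\mu\ge0,\qquad\int q_\mu=\int g,\qquad\hat q_\mu(\omega)=\hat g(-\omega)\,\hat\mu(\omega).
$$
Under the hypothesis of (A), $q_\mu=q_\nu$, so $\hat\mu(\omega)=\hat\nu(\omega)$. Under (iii), $q_{\mu_n}\to q_\mu$ pointwise, hence in $L^1$ by Scheffé's lemma, so $\hat\mu_n(\omega)\to\hat\mu(\omega)$. One concludes as in Section 3.
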